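# A short proof of polynomial Fourier decay for non-linear self-conformal measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algom, Rodriguez Hertz and Wang proved that if a $C^r$ iterated function system on the line, $r\ge2$, is not conjugate to a linear one, then its self-conformal measures have polynomial Fourier decay. No separation condition is needed. We give a short, self-contained proof. The main new ingredient is a proof of Dolgopyat's estimate by a single variance computation, in which overlaps play no role. We use no Dolgopyat operators, invariant cones, doubling property, disintegration, renewal theory or additive combinatorics.

## 1. Introduction

Let $I$ be a compact interval and let $r\in[2,\infty]\cup\{\omega\}$. Let $\Phi=\{f_a\}_{a\in A}$ be a uniformly contracting $C^r$ iterated function system (IFS), that is, a finite family of $C^r$ maps $I\to I$ with
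$$0<\lambda\le |f_a'|\le\rho<1 .$$
As in [ARW1], we assume that the maps do not all have the same fixed point. Let $K$ be the attractor. Given a strictly positive probability vector $(p_a)$, the *self-conformal measure* $\nu$ is the unique probability measure with $\nu=\sum_a p_a\, f_a\nu$.

An IFS is *linear* if the second derivatives of its maps vanish on its attractor. We call $\Phi$ *conjugate to a linear IFS* if $\{H\circ f_a\circ H^{-1}\}$ is a linear IFS for some $C^r$ diffeomorphism $H$ of $I$ onto an interval.

**Theorem.** *Suppose that $\Phi$ is not conjugate to a linear IFS, and let $\nu$ be a self-conformal measure. There is $\alpha>0$ such that for every $g\in C^2(I)$ with nowhere vanishing derivative,*
$$\Big|\int e^{i\xi g(x)}\,d\nu(x)\Big|\le C|\xi|^{-\alpha}\qquad(\xi\ne0),$$
*where $C$ does not depend on $\xi$.*

This is [ARW1, Theorem 1.1], for $\nu$ itself and for all its $C^2$-diffeomorphic images. The maps may overlap arbitrarily and may reverse orientation.

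### Previous proofs

Earlier cases of polynomial decay for non-linear systems are due to Kaufman [K], Jordan–Sahlsten [JS], Bourgain–Dyatlov [BD], Li [L] and Sahlsten–Stevens [SS]. The theorem was proved by Algom, Rodriguez Hertz and Wang [ARW1]. Independently, Baker and Sahlsten [BS] proved it with the hypothesis stated as uniform non-integrability.

Both proofs begin with a spectral gap for twisted transfer operators, obtained by the method of Dolgopyat [D] and Naud [N]. That method needs a Markov structure and a doubling measure. Both papers therefore disintegrate the operator into random operators for separated subsystems, and then construct random Dolgopyat operators. To pass from the spectral gap to Fourier decay, [ARW1] proves a renewal theorem and an equidistribution theorem with exponential errors, while [BS] uses large deviations and Bourgain's sum-product theorem.

Baker, Khalil and Sahlsten [BKS] streamlined this second half using Khalil's $L^2$-flattening theorem, which rests on additive combinatorics. Their theorem on non-linear conformal systems assumes strong separation, and their spectral gap still comes from Dolgopyat operators. Leclerc, Paukkonen and Sahlsten [LPS] treat $C^{1+\alpha}$ systems with overlaps, again through a sum-product bound. Lequen and Sahlsten [LS] give an elementary proof for Patterson–Sullivan measures of Schottky groups of dimension greater than $1/2$. By [ABRS], "linear" cannot be replaced by "self-similar" in the theorem.

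### What is new

The contribution is the proof, which simplifies both halves of the argument.

1. **Dolgopyat's estimate (Section 3).** We measure both the size and the regularity of a function in $L^2(\nu)$. A variance identity then shows directly that a fixed power of the twisted operator is a strict contraction, uniformly in the frequency. The only properties of $\nu$ used are stationarity and positive variance.
2. **The passage to Fourier decay (Section 4).** By positivity, an upper bound on the distribution of derivatives is enough, even with a logarithmic loss. The Fejér kernel gives such a bound in a few lines. We need no information at small frequencies or off the imaginary axis.

The other ideas are known. Lemma 1 is the Frostman bound of Feng and Lau [FL]. Lemma 2 follows [ARW2, Claims 2.12–2.13]. Frequency-dependent norms and the use of an $L^2$ estimate come from [D], and our regularity seminorm is in the spirit of Hajłasz [Ha]. Non-concentration of derivatives was deduced from a spectral estimate in [SS]; we do this by Esseen's argument [E]. Linearising and then averaging over dilations goes back to [K]; see also [Ho, ARW1]. Everything we use is proved below, and the references serve only to give credit.

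## 2. Preliminaries

After an affine change of variable, $I=[0,1]$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Phi$ and $(p_a)$, and in Section 4 also on $g$.

For a word $w=a_1\cdots a_n$ put
$$|w|=n,\qquad f_w=f_{a_1}\circ\dots\circ f_{a_n},\qquad p_w=p_{a_1}\cdots p_{a_n},\qquad c_w=\log|f_w'| .$$
The chain rule gives
$$c_{uv}'=(c_u'\circ f_v)\,f_v'+c_v'. \tag{1}$$
Hence, with $B=2+\max_a\|c_a'\|_\infty/(1-\rho)$, all words satisfy
$$|c_w'|\le B,\qquad |c_{uv}'-c_v'|\le B\rho^{|v|}. \tag{2}$$
In particular $|f_w'(x)|\asymp|f_w(I)|$ for all $x\in I$.

For $0<t<1$, let $W_t$ be the set of words $w$ such that $|f_w(I)|\le t$ and no proper prefix of $w$ has this property. Then
$$|f_w'|\asymp t\quad\text{and}\quad \lambda^{|w|}\le t<\rho^{|w|-1}\qquad(w\in W_t). \tag{3}$$
Every infinite word has exactly one prefix in $W_t$. So if $W=W_t$ or $W=A^n$, iterating the definition of $\nu$ gives
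$$\sum_{w\in W}p_w=1,\qquad \nu=\sum_{w\in W}p_w\,f_w\nu. \tag{4}$$
A *random word* in $W$ is chosen with the probabilities $p_w$. Thus (4) says that if $x$ has law $\nu$ and $w$ is an independent random word, then $f_w(x)$ has law $\nu$.

**Lemma 1.** *There is $d\in(0,1]$ such that $\nu(J)\lesssim|J|^d$ for all intervals $J$.*

*Proof.* Two of the maps have different fixed points. So for some $m$ there are $u,v\in A^m$ such that $f_u(I)$ and $f_v(I)$ are at distance $\gamma>0$. Let $M(t)=\sup_{|J|\le t}\nu(J)$. An interval of length less than $\gamma$ misses one of these two images, so (4) gives
$$M(t)\le(1-\min(p_u,p_v))\,M(\lambda^{-m}t)\qquad(t<\gamma).$$
Iterate this, and use $M\le1$. ∎

The non-linearity hypothesis enters only through the next lemma.

**Lemma 2.** *There are $\kappa>0$ and words $v_1,v_2$ of the same length $N_0$ such that $|c_{u_1v_1}'-c_{u_2v_2}'|\ge\kappa$ on $I$ for all words $u_1,u_2$.*

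*Proof.* Fix a letter and call it $1$. By (2), $c_{1^k}'$ converges uniformly to a continuous function $\psi$. Choose an increasing diffeomorphism $H$ on $I$ with $(\log H')'=\psi$, and put $F_a=H\circ f_a\circ H^{-1}$. Then
$$\Delta_a:=\big(\log|F_a'\circ H|\big)'=(\psi\circ f_a)f_a'+c_a'-\psi=\lim_{k\to\infty}\big(c_{1^ka}'-c_{1^{k+1}}'\big),$$
where the last equality follows from (1) and the limit is uniform.

If every $\Delta_a$ vanished on $K$, then every $F_a''$ would vanish on the attractor $H(K)$, and $\Phi$ would be conjugate to a linear IFS. (The appendix checks two formalities: $H$ is $C^r$ also when $r>2$, and the conjugated maps can be taken to be contractions.)

So $\Delta_a(x_0)\ne0$ for some $a\in A$ and $x_0\in K$. Choose $\eta>0$, a neighbourhood $U$ of $x_0$ in $I$, and a large $k$, such that
$$|c_{1^ka}'-c_{1^{k+1}}'|\ge3\eta\ \text{ on }U,\qquad B\rho^{k+1}\le\eta .$$
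By (2), $|c_{u_11^ka}'-c_{u_21^{k+1}}'|\ge\eta$ on $U$ for all $u_1,u_2$. Since $x_0\in K$, there is a word $z$ with $f_z(I)\subset U$. By (1), the lemma holds with $v_1=1^kaz$, $v_2=1^{k+1}z$ and $\kappa=\eta\lambda^{|z|}$. ∎

## 3. Dolgopyat's estimate by a variance computation

For $b\in\mathbb R$ and Lipschitz $\phi:I\to\mathbb C$, let
$$P_b\phi(x)=\sum_{a\in A}p_a\,e^{ibc_a(x)}\phi(f_ax).$$

**Proposition 3.** *There is $\theta\in(0,1)$ such that for all $|b|\ge1$, $n\ge0$ and Lipschitz $\phi$,*
$$\|P_b^n\phi\|_\infty\lesssim\theta^n\big(|b|\,\|\phi\|_\infty+\operatorname{Lip}\phi\big).$$

The idea is as follows. The function $P_b^N\phi$ is an average over words. If averaging loses little $L^2$ norm, then the terms are close to their mean. By Lemma 2, however, the terms rotate at different speeds. So they cannot be close to their mean at both of two points a distance about $1/|b|$ apart.

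*Proof.* Write $\|\cdot\|$ for the norm of $L^2(\nu)$, and define
$$D\phi(x)=\sup_{y\in I\setminus\{x\}}\frac{|\phi(y)-\phi(x)|}{|y-x|},\qquad [\phi]=\frac{\|D\phi\|}{|b|}.$$
The function $D\phi$ is lower semicontinuous and bounded by $\operatorname{Lip}\phi$.

Let $w$ be a random word in $A^N$, and put
$$Z(x)=e^{ibc_w(x)}\phi(f_wx),\qquad h=\mathbb E_wZ=P_b^N\phi,\qquad \zeta(x,y)=e^{ib(c_w(y)-c_w(x))}.$$
For all $x,y\in I$,
$$|Z(y)-\zeta(x,y)Z(x)|=|\phi(f_wy)-\phi(f_wx)|\le\rho^N|x-y|\,D\phi(f_wx). \tag{5}$$

**Step 1: a Lasota–Yorke inequality.** By (2), $|\zeta(x,y)-1|\le B|b||x-y|$. Together with (5), this gives
$$Dh(x)\le\mathbb E_w\big[B|b|\,|\phi(f_wx)|+\rho^ND\phi(f_wx)\big].$$
By Jensen's inequality and (4), for every $N\geq 0$,
$$\|h\|\le\|\phi\|,\qquad [h]\le B\|\phi\|+\rho^N[\phi]. \tag{6}$$

**Step 2: loss of $L^2$ norm.** We claim that there is $\delta\in(0,\frac12)$, independent of $N$, $b$ and $\phi$, such that
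$$\|h\|\le(1-2\delta)\|\phi\|+\rho^N[\phi]\qquad(N\ge N_0). \tag{7}$$

Let $u$ be a random word in $W_{1/(B|b|)}$ and let $x,y$ have law $\nu$, with $u,x,y,w$ independent. Put $X=f_u(x)$ and $Y=f_u(y)$. By (4), both $X$ and $Y$ have law $\nu$. By the choice of $u$ and (3),
$$|x-y|\lesssim|b|\,|X-Y|\le 1/B. \tag{8}$$
Write $\zeta=\zeta(X,Y)$. We bound
$$Q=\mathbb E\,|h(Y)-\zeta h(X)|^2$$
from above and from below.

*Upper bound.* We have
$$h(Y)-\zeta h(X)=\big(h(Y)-Z(Y)\big)+\big(Z(Y)-\zeta Z(X)\big)+\zeta\big(Z(X)-h(X)\big).$$
Since $h=\mathbb E_wZ$, the first and third terms each have mean square
$$\int\big(\mathbb E_w|Z|^2-|h|^2\big)\,d\nu=\|\phi\|^2-\|h\|^2 .$$
By (5), (8) and (4), the middle term has mean square at most $\rho^{2N}[\phi]^2$. Therefore
$$Q\le6\big(\|\phi\|^2-\|h\|^2\big)+3\rho^{2N}[\phi]^2. \tag{9}$$

*Lower bound.* Fix $u,x,y$, and let $\tilde w$ be an independent copy of $w$. The mean square distance from a random variable to a constant is at least its variance. Hence
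$$\mathbb E_w|h(Y)-\zeta h(X)|^2\ge|h(X)|^2\operatorname{Var}_w\zeta=\tfrac12|h(X)|^2\,\mathbb E_{w,\tilde w}|e^{i\Theta}-1|^2,$$
where
$$\Theta=b\int_X^Y(c_w'-c_{\tilde w}').$$
By (2) and (8), $|\Theta|\le2$, so $|e^{i\Theta}-1|\ge|\Theta|/2$. With probability $p_{v_1}p_{v_2}$, the word $w$ ends in $v_1$ and $\tilde w$ ends in $v_2$. In that case Lemma 2, the mean value theorem and (8) give
$$|\Theta|\ge\kappa|b||X-Y|\gtrsim|x-y|.$$
Thus $Q\gtrsim\mathbb E\big[|h(X)|^2|x-y|^2\big]$.

Now integrate in $y$ first. The point $X$ does not depend on $y$, and $\int|x-y|^2d\nu(y)\ge\operatorname{Var}\nu$, which is positive by Lemma 1. So
$$Q\ge\sigma\|h\|^2, \tag{10}$$
with $\sigma>0$ depending only on $\Phi$ and $(p_a)$.

Combining (9) and (10),
$$\|h\|^2\le\frac6{6+\sigma}\|\phi\|^2+\rho^{2N}[\phi]^2 .$$
This gives (7), with $1-2\delta=\sqrt{6/(6+\sigma)}$.

**Step 3: iteration.** Put $\|\phi\|_*=\|\phi\|+\frac\delta B[\phi]$, and fix $N\ge N_0$ with $2\rho^N\le(1-\delta)\delta/B$. By (6) and (7),
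$$\|P_b^N\phi\|_*\le(1-\delta)\|\phi\|+2\rho^N[\phi]\le(1-\delta)\|\phi\|_* .$$
Also, (6) gives $\|P_b^j\phi\|_*\le2\|\phi\|_*$ for every $j$. Hence $\|P_b^n\phi\|_*\lesssim\theta^n\|\phi\|_*$ with $\theta=(1-\delta)^{1/N}$.

Finally, every Lipschitz $\phi$ satisfies $\|\phi\|_\infty\le|\phi(x)|+D\phi(x)$ for all $x\in I$. Integrating in $x$ gives the first inequality in
$$\|\phi\|_\infty\lesssim|b|\,\|\phi\|_*\le|b|\,\|\phi\|_\infty+\operatorname{Lip}\phi ,$$
and the second is immediate. Apply the first to $P_b^n\phi$ and the second to $\phi$. ∎

## 4. Proof of the theorem

Write $g_u=g\circ f_u$. By (2) and (3),
$$|g_u'|\asymp t,\qquad|g_u''|\lesssim t\qquad(u\in W_t). \tag{11}$$
Define $\beta>0$ by $\theta=\lambda^{2\beta}$. It does not depend on $g$.

**Lemma 4.** *Let $0<t\le\frac12$ and $s=t^\beta$. For every $x\in I$ and every interval $J$ of length $s$,*
$$\sum_{u\in W_t:\ |g_u'(x)|/t\,\in J}p_u\ \lesssim\ s\log(1/t).$$

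*Proof.* By (11), the condition on $u$ confines $\log|g_u'(x)|$ to $O(1)$ intervals of the form $[\tau-s,\tau+s]$. By (3), the words of $W_t$ have $O(\log(1/t))$ different lengths $n$, and each of these satisfies $\theta^n\le t^{2\beta}=s^2$.

Fix such an $n$. Let $u$ now be a random word in all of $A^n$, and put $S=\log|g_u'(x)|$. It suffices to show that $\mathbb P(|S-\tau|\le s)\lesssim s$ for every $\tau$.

The function $|g'|^{ib}$ has modulus $1$ and Lipschitz constant $O(|b|)$. So Proposition 3 gives
$$|\mathbb Ee^{ibS}|=\big|P_b^n(|g'|^{ib})(x)\big|\lesssim|b|s^2\qquad(|b|\ge1).$$
The Fejér kernel
$$k(y)=\int_{-1}^1(1-|b|)e^{iby}\,db=\Big(\frac{\sin(y/2)}{y/2}\Big)^2$$
is non-negative, and is at least $\frac12$ on $[-1,1]$. Using the trivial bound for $|b|\le1$, we obtain
$$\mathbb P(|S-\tau|\le s)\le2\,\mathbb E\,k\Big(\frac{S-\tau}s\Big)\le2s\int_{-1/s}^{1/s}|\mathbb Ee^{ibS}|\,db\lesssim s\Big(1+\int_1^{1/s}bs^2\,db\Big)\lesssim s.\qquad∎$$

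*Proof of the theorem.* We may assume that $\xi$ is large and positive. Define $t$ by $\xi=t^{-1-3\beta/2}$, and let $s=t^\beta$. Then
$$\xi ts=s^{-1/2},\qquad \xi ts^2=s^{1/2}.$$
Applying (4) twice,
$$\int e^{i\xi g}\,d\nu=\sum_{v\in W_s}p_v\sum_{u\in W_t}p_u\int e^{i\xi g_u(f_vx)}\,d\nu(x). \tag{12}$$
We bound the inner sum uniformly in $v$. Fix $v\in W_s$ and put
$$x_v=f_v(0),\qquad y_u=\frac{|g_u'(x_v)|}t,\qquad G(y)=\Big|\int e^{i\xi ty\,(f_vx-x_v)}\,d\nu(x)\Big| .$$
Since $|f_vx-x_v|\le s$, the even function $G$ has Lipschitz constant at most $\xi ts=s^{-1/2}$.

*Linearisation.* By (11) and Taylor's formula,
$$g_u(f_vx)=g_u(x_v)+g_u'(x_v)(f_vx-x_v)+O(ts^2).$$
So the integral on the right of (12) has modulus at most $G(y_u)+O(s^{1/2})$.

*From the sum to an integral.* By (11), the points $y_u$ are covered by disjoint intervals $J$ of length $s$, all contained in $[0,R]$ for some constant $R$. If $y_u\in J$, then $G(y_u)\le s^{-1}\int_JG+s^{1/2}$. Lemma 4 therefore gives
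$$\sum_{u\in W_t}p_uG(y_u)\lesssim\log(1/t)\int_0^RG(y)\,dy+s^{1/2}.$$

*The integral.* By (3), $\xi t|f_vx-f_vx'|\asymp s^{-1/2}|x-x'|$. Expanding the square and integrating in $y$ first,
$$\int_0^RG^2\,dy\lesssim\iint\min\Big(1,\frac{s^{1/2}}{|x-x'|}\Big)\,d\nu(x)\,d\nu(x')\lesssim s^{d/4}+s^{1/4}.$$
Here we used Lemma 1 on the region $|x-x'|\le s^{1/4}$; elsewhere the integrand is at most $s^{1/4}$. By the Cauchy–Schwarz inequality, $\int_0^RG\lesssim s^{d/8}$.

Inserting these three estimates in (12) gives
$$\Big|\int e^{i\xi g}\,d\nu\Big|\lesssim s^{d/8}\log(1/t)\lesssim\xi^{-\beta d/(8+12\beta)}\log\xi .$$
The theorem follows for any $0<\alpha<\beta d/(8+12\beta)$. ∎

## Appendix: two formalities about the conjugacy

Suppose the hypothesis is read as "no $C^2$ change of coordinate makes all second derivatives vanish on the attractor". Then the proof of Lemma 2 needs nothing further. The following two checks show that the literal hypothesis of Section 1 suffices. We keep the notation of Lemma 2.

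**(a) $H$ is $C^r$.** We must show that $\psi\in C^{r-2}$. By (1),
$$\psi=\sum_{k\ge0}T^kc_1',\qquad\text{where }T\phi=f_1'\cdot(\phi\circ f_1).$$
For integers $0\le j\le r-2$, the product and chain rules give
$$\|(T\phi)^{(j)}\|_\infty\le\rho\|\phi^{(j)}\|_\infty+C_j\sum_{i<j}\|\phi^{(i)}\|_\infty .$$
By induction on $j$, the series $\sum_k\|(T^kc_1')^{(j)}\|_\infty$ converges. For non-integer $r$, the Hölder seminorm of the top derivative satisfies the same inequality, with the sum taken over $i\le j$. So these seminorms are summable too.

If $r=\omega$, then $f_1$ extends to a holomorphic contraction of a small complex $\varepsilon$-neighbourhood of $I$ into itself. The series converges uniformly there, so $\psi$ is analytic.

**(b) If all $\Delta_a$ vanish on $K$, the linear system can be taken uniformly contracting.** If $r=\omega$, then $\Delta_a\equiv0$, because $K$ is infinite by Lemma 1. So $F_a$ is affine, and its slope is the derivative of $f_a$ at its fixed point. Hence it is a contraction.

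Let $r\le\infty$. Put $\ell=\log H'$ and $\tilde c_a=\ell\circ f_a+c_a-\ell$, so that $\tilde c_a'=\Delta_a$. Let $m(x,y)$ be the Lebesgue measure of the set of points between $x$ and $y$ that lie outside $K$. Since $f_a(K)\subset K$ and $\Delta_a=0$ on $K$, there is a constant $M$ such that
$$m(f_ax,f_ay)\le\rho\,m(x,y),\qquad|\tilde c_a(x)-\tilde c_a(y)|\le(1-\rho)M\,m(x,y).$$
Define $\chi(x)=\min_{y\in I}\big(Mm(x,y)-\ell(y)\big)$. If $y$ attains this minimum, then
$$\chi(f_ax)\le\rho Mm(x,y)-\ell(f_ay)\le\chi(x)-\tilde c_a(x)+c_a(y).$$
Hence $\tilde c_a+\chi\circ f_a-\chi\le\log\rho$ on $I$.

Moreover $|\chi(x)-\chi(y)|\le Mm(x,y)$, so $\chi$ is Lipschitz and $\chi'=0$ Lebesgue-almost everywhere on $K$. Approximate $\chi'$ in $L^1$ by smooth functions supported outside $K$, and integrate. This gives a smooth $\tilde\chi$ with $\tilde\chi'=0$ on $K$ and
$$\tilde c_a+\tilde\chi\circ f_a-\tilde\chi\le\tfrac12\log\rho\qquad(a\in A).$$
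Define a $C^r$ diffeomorphism $\tilde H$ by $\log\tilde H'=\ell+\tilde\chi$. The left side above equals $\log|(\tilde H\circ f_a\circ\tilde H^{-1})'|\circ\tilde H$, and its derivative vanishes on $K$. So $\tilde H$ conjugates $\Phi$ to a uniformly contracting linear IFS. ∎
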